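\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\pt}{pt}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{noTitle}[equation]{}

\begin{document}

\title[The equivariant cohomology of Hamiltonian four-manifolds]{The Equivariant Cohomology of Hamiltonian\\ Circle Actions on Four-Manifolds:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hamiltonian circle actions on four-manifolds are the basic examples of complexity one spaces. Holm and Kessler proved that their integral equivariant cohomology is a free module which embeds in the equivariant cohomology of the fixed set, and they found the relations that cut out the image over $\Q$. We give a short proof of their theorem. In place of a comparison of ranks, we show directly that a class satisfying the relations extends to the manifold. In positive degree, the only obstruction lies at the maximum of the momentum map, and the relations make it vanish. The same argument determines the image over $\Z$.
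\end{abstract}

\maketitle

\section{Introduction}

Let the circle act on a symplectic manifold $(M,\omega)$, with generating vector field $\xi$. A {\bf momentum map} is a function $\Phi\colon M\to\R$ with $d\Phi=-\iota(\xi)\omega$, and the action is {\bf Hamiltonian} when such a function exists. Effective Hamiltonian circle actions in dimension four are the case $n=2$ of {\bf complexity one spaces}, in which an $(n-1)$-torus acts on a $2n$-manifold. They were classified by Karshon \cite{Karshon}.

The topology of a closed manifold with a Hamiltonian action is governed by its fixed points. This principle goes back to Frankel \cite{Frankel}, and Kirwan \cite{Kirwan} showed that a rational equivariant cohomology class is determined by its restriction to the fixed set. It remains to say which classes on the fixed set occur. For circle actions on four-manifolds, Goldin and Holm \cite[Proposition~3.1]{GH} did so when the fixed points are isolated. Holm and Kessler allowed fixed surfaces of any genus, and used the result to treat complexity one spaces of all dimensions.

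Our purpose is to give a short proof of their main theorem. We write $i\colon M^{S^1}\hookrightarrow M$ for the inclusion of the fixed set, $\pi\colon M\to\pt$ for the constant map, and $H^*_{S^1}(\pt;\Z)=\Z[u]$ with $\deg u=2$. The equivariant Euler class of the normal bundle of a fixed component $F$ is denoted $e_{S^1}(\nu(F))$.

\begin{Theorem}[{Holm--Kessler \cite[Theorem~1.1]{HK}}]\label{thm:main}
Consider an effective Hamiltonian circle action on a closed connected symplectic four-manifold $M$, with fixed components $F_1,\dots,F_s$.
\begin{enumerate}
\item[(A)] The $\Z[u]$-module $H^*_{S^1}(M;\Z)$ is free. There are even integers $\lambda_j\geq0$ and isomorphisms of graded modules
$$
H^*_{S^1}(M;\Z)\cong\bigoplus_j H^{*-\lambda_j}(F_j;\Z)\otimes\Z[u]\cong H^*(M;\Z)\otimes\Z[u].
$$
\item[(B)] The restriction $i^*\colon H^*_{S^1}(M;\Z)\to H^*_{S^1}(M^{S^1};\Z)$ is injective.
\item[(C)] A class $\alpha\in H^*_{S^1}(M^{S^1};\Q)$ lies in $i^*H^*_{S^1}(M;\Q)$ if and only if
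\begin{enumerate}
\item[(0)] its degree zero part is the same on all fixed components;
\item[(1)] its degree one part is the same on all fixed surfaces; and
\item[(2)] it satisfies the Atiyah--Bott/Berline--Vergne (ABBV) relation
\begin{equation}\label{eq:relation}
\sum_j\int_{F_j}\frac{\alpha|_{F_j}}{e_{S^1}(\nu(F_j))}\in\Q[u].
\end{equation}
\end{enumerate}
\item[(D)] The integral Atiyah--Bredon sequence
$$
0\to H^*_{S^1}(M;\Z)\to H^*_{S^1}(M^{S^1};\Z)\to H^{*+1}_{S^1}(M,M^{S^1};\Z)\to0
$$
is exact.
\item[(E)] Restriction to ordinary cohomology gives an exact sequence
$$
0\to\langle\pi^*(u)\rangle\to H^*_{S^1}(M;\Z)\to H^*(M;\Z)\to0.
$$
\end{enumerate}
\end{Theorem}

In condition (1), classes on different fixed surfaces are compared through $M$. We will see in \S\ref{degree one} that $H^1(M)\to H^1(\Sigma)$ is an isomorphism for each fixed surface $\Sigma$.

The main simplification is in Part (C). The proof in \cite{HK} computes the equivariant Poincar\'e series of $M$ and of $M^{S^1}$, finds formulas for the inverse Euler classes, expands \eqref{eq:relation} in coordinates, and matches the number of relations with the difference of the two series. Dimension counts are also the method of \cite{GH}, and of Pabiniak's extension \cite{Pabiniak} to isolated fixed points in higher dimensions. We need none of these calculations. By subtracting global classes, any $\alpha$ of positive degree can be made to vanish away from the maximum of $\Phi$. The sum \eqref{eq:relation} then has a single term. In degree at least two, the relation says that what is left of $\alpha$ is divisible by the Euler class of the maximum, and so is global too.

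Subtracting classes one critical component at a time is how Tolman and Weitsman prove their one-skeleton theorem \cite[\S3]{TW}. That theorem gives no information for a circle action; our observation is that in dimension four the ABBV relation supplies the divisibility that their method needs.

The global classes come from Lemma~\ref{le:step}, which also gives the other four parts, with no appeal to the work of Franz and Puppe \cite{FP} used in \cite{HK}. The lemma is not new. It is the Morse theoretic step of Atiyah--Bott \cite{AB:YM} and Kirwan \cite{Kirwan}, as formulated in \cite[Proposition~2.1]{TW} and used over $\Z$ in \cite[\S2]{HH} and \cite{HK}. We prove it by the Mayer--Vietoris argument familiar from the rotation of $S^2$ (see, e.g., \cite{GKZ}). Sections~\ref{se:actions} and~\ref{se:cohomology} state the standard facts that we use. Section~\ref{se:proof} contains the proof, followed by an integral version of Part (C).

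\section{Circle actions on symplectic $4$-manifolds}\label{se:actions}

From now on, $M$ is as in Theorem~\ref{thm:main}. The momentum map $\Phi$ is an invariant Morse--Bott function whose critical components are the fixed components. These are closed symplectic submanifolds, hence points or oriented surfaces. The normal bundle of each is an equivariant complex vector bundle with non-zero weights, and it is the sum of two complex subbundles on which the Hessian of $\Phi$ is positive and negative definite, respectively. Exactly one component is a local minimum, and exactly one is a local maximum. See \cite{Atiyah} or \cite[\S32]{GS}.

Number the components so that $\Phi(F_1)\leq\dots\leq\Phi(F_s)$. Let $N_j$ be the negative normal bundle of $F_j$, and let $\lambda_j$ be its real rank, which is even. A non-extremal component has both a positive and a negative complex normal direction. Since $\dim M=4$, it follows that
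\begin{itemize}
\item $N_1$ has rank zero;
\item for $1<j<s$, the component $F_j$ is a point and $\lambda_j=2$;
\item $N_s=\nu(F_s)$, and $\lambda_s=4-\dim F_s\geq2$.
\end{itemize}

By equivariant Morse theory \cite[\S4]{Wasserman}, there are compact invariant subsets
$$
\emptyset=M_0\subset M_1\subset\dots\subset M_s=M
$$
such that $M_j$ equivariantly deformation retracts onto
\begin{equation}\label{eq:attach}
M_{j-1}\cup_{S(N_j)}D(N_j).
\end{equation}
Here $D(N_j)$ is the disc bundle, with zero section $F_j$, and $S(N_j)$ is the sphere bundle. When the critical values are distinct, the $M_j$ are sublevel sets of $\Phi$. Components on a common level have disjoint disc bundles, which we attach one at a time.

\section{Equivariant cohomology and Euler classes}\label{se:cohomology}

Let $R$ be $\Z$ or $\Q$. The {\bf equivariant cohomology} of an $S^1$-space $X$ is
$$
H^*_{S^1}(X;R)=H^*((X\times ES^1)/S^1;R).
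$$
For a fixed component $F$ we have $H^*_{S^1}(F;R)=H^*(F;R)[u]$. Points and oriented surfaces have torsion-free cohomology, so this is a subring of $H^*(F;\Q)[u,u^{-1}]$. On the latter ring, the pushforward $\int_F=(\pi|_F)^!$ evaluates the coefficient of each power of $u$ on the fundamental class of $F$.

\begin{noTitle}\label{euler}
{\bf Euler classes.}
Set $e_j=e_{S^1}(N_j)$; in particular, $e_1=1$. Restricting to a point of $F_j$ shows that
$$
e_j=w_j\,u^{\lambda_j/2}+\big(\text{terms with coefficients in }H^{>0}(F_j;\Z)\big),
$$
where $w_j\neq0$ is, up to sign, the product of the weights of $N_j$. The terms in parentheses are nilpotent. Hence $e_j$ is invertible in $H^*(F_j;\Q)[u,u^{-1}]$, and so it is not a zero divisor in $H^*_{S^1}(F_j;R)$. For the same reason, the denominators in \eqref{eq:relation} are invertible.
\end{noTitle}

\begin{noTitle}\label{gysin}
{\bf The Gysin sequence.}
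An equivariant complex vector bundle $V\to X$ of real rank $\lambda$, with equivariant Euler class $e$, has an exact sequence
$$
\cdots\to H^{*-\lambda}_{S^1}(X;R)\xrightarrow{\ \cup e\ }H^*_{S^1}(X;R)\to H^*_{S^1}(S(V);R)\to\cdots.
$$
So if $e$ is not a zero divisor, then $H^*_{S^1}(X;R)\to H^*_{S^1}(S(V);R)$ is onto, with kernel $\langle e\rangle$.
\end{noTitle}

The localization formula is needed only to see that global classes satisfy \eqref{eq:relation}. Let $\pi^!\colon H^*_{S^1}(M;R)\to R[u]$ denote integration over $M$.

\begin{Theorem}[Atiyah--Bott \cite{AB}, Berline--Vergne \cite{BV}]\label{thm:abbv}
For every $\beta\in H^*_{S^1}(M;\Q)$,
$$
\pi^!(\beta)=\sum_j\int_{F_j}\frac{\beta|_{F_j}}{e_{S^1}(\nu(F_j))}.
$$
\end{Theorem}

\section{Extending classes from the fixed set: Proof of Theorem~\ref{thm:main}}\label{se:proof}

\begin{Lemma}\label{le:step}
With coefficients in $\Z$ or $\Q$, the following hold for $1\leq j\leq s$.
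\begin{enumerate}
\item[(i)] The restriction $H^*_{S^1}(M_j)\to H^*_{S^1}(M_{j-1})\oplus H^*_{S^1}(F_j)$ is injective.
\item[(ii)] The restriction $H^*_{S^1}(M_j)\to H^*_{S^1}(M_{j-1})$ is onto, and its kernel restricts isomorphically onto the ideal $\langle e_j\rangle\subset H^*_{S^1}(F_j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \S\ref{euler} and \S\ref{gysin}, the map $H^*_{S^1}(F_j)\to H^*_{S^1}(S(N_j))$ is onto, with kernel $\langle e_j\rangle$. The Mayer--Vietoris sequence of \eqref{eq:attach} therefore reduces to
$$
0\to H^*_{S^1}(M_j)\to H^*_{S^1}(M_{j-1})\oplus H^*_{S^1}(F_j)\to H^*_{S^1}(F_j)/\langle e_j\rangle\to0.
$$
That is, a class on $M_j$ is the same as a pair $(\beta,a)$ of classes on $M_{j-1}$ and $F_j$ with equal images in $H^*_{S^1}(F_j)/\langle e_j\rangle$. Every $\beta$ occurs in such a pair, and $(0,a)$ is such a pair exactly when $a\in\langle e_j\rangle$.
\end{proof}

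\subsection*{Proof of Parts (A) and (E)}
Multiplication by $e_j$ identifies the ideal $\langle e_j\rangle$ with the free module $H^{*-\lambda_j}(F_j;\Z)\otimes\Z[u]$. A surjection onto a free module splits, so Lemma~\ref{le:step}(ii) and induction on $j$ give
\begin{equation}\label{eq:sum}
H^*_{S^1}(M;\Z)\cong\bigoplus_jH^{*-\lambda_j}(F_j;\Z)\otimes\Z[u].
\end{equation}
In particular, $\pi^*(u)$ is not a zero divisor. Up to sign, it is the Euler class of the circle bundle $M\times ES^1\to(M\times ES^1)/S^1$, whose total space is homotopy equivalent to $M$. The Gysin sequence of this bundle is therefore the sequence in (E). Reducing \eqref{eq:sum} modulo $u$ now gives $H^*(M;\Z)\cong\bigoplus_jH^{*-\lambda_j}(F_j;\Z)$, which completes (A). \qed

\subsection*{Proof of Parts (B) and (D)}
By Lemma~\ref{le:step}(i), a class that vanishes on all the $F_j$ vanishes successively on $M_1,M_2,\dots,M_s=M$. This is (B). The long exact sequence of the pair $(M,M^{S^1})$ then breaks up into the short exact sequences of (D). \qed

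\begin{noTitle}\label{degree one}
{\bf Classes of degree one.}
By (E), we have $H^1_{S^1}(M;R)=H^1(M;R)$. For $j\geq2$, the ideal $\langle e_j\rangle$ is zero in degree one, so Lemma~\ref{le:step}(ii) shows that $H^1(M;R)$ restricts isomorphically onto $H^1_{S^1}(M_1;R)=H^1(F_1;R)$. Replacing $(\omega,\Phi)$ by $(-\omega,-\Phi)$ gives the same for $F_s$. The isomorphisms
$$
H^1(F_1;R)\xleftarrow{\ \cong\ }H^1(M;R)\xrightarrow{\ \cong\ }H^1(F_s;R)
$$
are the identification meant in condition (1).\footnote{Suppose that a map $r\colon M\to\Sigma$ restricts to a homeomorphism on both fixed surfaces, as the projection of a blown-up ruled surface to its base does. The classes $r^*a$, for $a\in H^1(\Sigma;R)$, show that $r$ induces this same identification.} If either extremum is a point, all three groups vanish. The remaining fixed components are points and have no classes of degree one. Thus a degree one class on $M^{S^1}$ is in the image of $i^*$ exactly when it satisfies (1).
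\end{noTitle}

\subsection*{Proof of Part (C)}
The classes satisfying (0), (1) and (2) form a graded subspace $\mathcal S$ of $H^*_{S^1}(M^{S^1};\Q)$. It contains the image of $i^*$, by the connectedness of $M$, \S\ref{degree one} and Theorem~\ref{thm:abbv}. Conversely, an element of $\mathcal S$ of degree zero extends to a constant, and one of degree one extends by \S\ref{degree one}.

Let $\alpha\in\mathcal S$ be non-zero and homogeneous of degree at least two, and let $F_j$ be the first component on which it does not vanish. We claim that
\begin{equation}\label{eq:claim}
\alpha|_{F_j}\in\langle e_j\rangle.
\end{equation}
Granting this, Lemma~\ref{le:step}(ii) gives a class on $M_j$, of the same degree as $\alpha$, that vanishes on $M_{j-1}$ and agrees with $\alpha$ on $F_j$. By the same lemma, it extends to a class $\beta$ on $M$. Then $\alpha-i^*\beta$ lies in $\mathcal S$ and vanishes on $F_1,\dots,F_j$. After at most $s$ such steps we reach zero, so $\alpha$ is in the image of $i^*$.

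It remains to prove \eqref{eq:claim}. If $j=1$, then $e_j=1$. If $1<j<s$, then $F_j$ is a point and $e_j=w_ju$, which divides every class of positive degree in $\Q[u]$. If $j=s$, write
$$
b=\frac{\alpha|_{F_s}}{e_s}=\sum_{k\in\Z}b_ku^k,\qquad b_k\in H^*(F_s;\Q).
$$
Since $\alpha$ vanishes on the other components and $N_s=\nu(F_s)$, the relation \eqref{eq:relation} says that $\int_{F_s}b_k=0$ for all $k<0$. For these $k$,
$$
\deg b_k=\deg\alpha-(4-\dim F_s)-2k\ \geq\ \dim F_s.
$$
On the closed connected oriented manifold $F_s$, a class of such a degree with zero integral is zero. So $b$ is a polynomial in $u$, and $\alpha|_{F_s}=b\,e_s\in\langle e_s\rangle$. This proves \eqref{eq:claim}, and with it Theorem~\ref{thm:main}. \qed

\medskip

Because no ranks were counted, the argument adapts to integer coefficients. For other descriptions of the integral ring, see Godinho \cite{Godinho} when the fixed points are isolated, and Holm and Kessler \cite{HK2} for generators and relations in even degrees. For $m\geq2$, a {\bf $\Z_m$-sphere} is an invariant two-sphere that the circle rotates with generic stabilizer $\Z_m$. Its poles are isolated fixed points, and every fixed point with a weight $-m$ is the pole of a $\Z_m$-sphere whose other pole has a smaller value of $\Phi$ \cite[\S2]{Karshon}.

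\begin{Proposition}\label{prop:integral}
A class $\alpha\in H^*_{S^1}(M^{S^1};\Z)$ lies in $i^*H^*_{S^1}(M;\Z)$ if and only if it satisfies (0) and (1), the sum in \eqref{eq:relation} belongs to $\Z[u]$, and $\alpha|_p\equiv\alpha|_q\pmod{mu}$ whenever $p$ and $q$ are the poles of a $\Z_m$-sphere.
\end{Proposition}

\begin{proof}
For a global integral class, (0) and (1) hold as before, and the sum is integral by Theorem~\ref{thm:abbv}. The congruence holds because $p$ and $q$ are joined by a path of points fixed by $\Z_m$, so the two restrictions agree in $H^*_{\Z_m}(\pt;\Z)=\Z[u]/\langle mu\rangle$.

For the converse we follow the proof of Part (C), and need only check \eqref{eq:claim} over $\Z$. The case $j=1$ is unchanged. For $1<j<s$ we have $e_j=\pm mu$, where $-m$ is the negative weight at $F_j$. If $m=1$, then $e_j$ divides every class of positive degree. If $m\geq2$, then $F_j$ is a pole of a $\Z_m$-sphere at whose other pole $\alpha$ vanishes, and the congruence gives \eqref{eq:claim}. For $j=s$ we know that $b$ is a polynomial, and must see that it is integral. If $F_s$ is a point, then $b$ is the sum in \eqref{eq:relation}. If $F_s$ is a surface, then $w_s=\pm1$ because the action is effective, so $e_s$ is already invertible in $H^*(F_s;\Z)[u,u^{-1}]$.
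\end{proof}

\end{document}
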